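\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\p}{\partial}
\newcommand{\E}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Odr}{\mathcal{O}}
\newcommand{\Dom}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\Large Tunneling resonances of a waveguide\\ with finite barriers: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\textbf{Abstract:} Borisov, Exner and Golovina showed that the bound states of two
window-coupled Dirichlet strips turn into resonances when the dividing wall is cut
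to a large finite length, and they found the leading term of the resonance shift.
We give a short proof of their theorem by replacing the outer parts of the guide
with an explicit small interaction on two cross-sections. The proof yields a
slightly better remainder. It also shows that two identities for the leading
coefficient, contained in the original statement, are incorrect as printed, and it
supplies the correct ones.
\end{quote}

\section{Introduction}

A bound state which is allowed to leak through a wide barrier becomes a resonance
with an exponentially small width. In a waveguide no potential is needed for this:
a narrow stretch of the channel acts as a barrier at all energies below its first
transverse threshold.

A basic example consists of two adjacent Dirichlet strips of equal width with a
window in the common wall. The window always produces bound states \cite{ESTV}. If
the wall ends at a large distance on both sides, these states can escape into the
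undivided guide. Borisov, Exner and Golovina \cite{BEG} proved that each of them
gives rise to exactly one resonance, computed its asymptotics, and showed that the
leading term has a nonzero imaginary part.

The purpose of this paper is to obtain this result in the way one treats a
rectangular barrier on the line, by matching exponentials. The wave numbers are
now operators in the transverse variable, $K$ along the wall and $M$ beyond it,
and the end of the wall has the reflection operator $R=(K+M)^{-1}(K-M)$, which
exists by the Lax--Milgram lemma. The resonance problem then becomes a small form
perturbation of the bound state problem, and the shift is given by first order
perturbation theory. This replaces the cut-off construction of \cite{BEG}, its
decay estimates for the reduced resolvent, its solvability theory for the
auxiliary problem, and the chain of integrations by parts leading to the main
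term. The properties of the constants follow from three short lemmata. The result
is stated in the next section as Theorem~\ref{th} and proved in
Sections~\ref{s:red} and~\ref{s:as}. No statement of \cite{BEG} is used.

Let us say where the tools come from. The method of \cite{BEG} belongs to the
theory of distant perturbations; see \cite{BE} for two distant windows and
\cite{BG} for resonances of general elliptic operators in Dirichlet cylinders.
Mode matching and the elimination of cylindrical ends by Dirichlet-to-Neumann type
operators are classical, cf.\ \cite{ESTV,LM,DG}. The closest precedent for
Lemma~\ref{l:junction} is \cite{BDS}, where an operator analogous to $K+M$ is
inverted at another Dirichlet--Neumann junction. The passage to a scalar equation
is the usual Schur--Feshbach reduction. From \cite{BEG} we keep the use of
Rouch\'e's theorem and two further ideas: to put the longitudinal derivative of a
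solution into Green's formula, and to examine the nonvanishing of a coefficient by
means of an exponentially weighted primitive. The sign argument in
Lemma~\ref{l:Psi} imitates the familiar way of locating the zeros of orthogonal
polynomials by dividing one of them out.

\section{Problem setting and the main result}

By mirror symmetry it suffices to consider one strip,
$\Pi:=\mathbb{R}\times(0,\pi)$, with coordinates $x=(x_1,x_2)$ and
$\p_i:=\p/\p x_i$. Let $\gamma$ be its upper boundary. Given $a>0$ and
$\ell=(\ell_+,\ell_-)$ with $\ell_\pm>a$, the barriers are
$\gamma_\pm:=\{a<\pm x_1<\ell_\pm,\ x_2=0\}$, and $\Gamma$ is the rest of the
lower boundary. A number $\lambda$ is a \emph{resonance} if the problem
\begin{gather}
(-\Delta-\lambda)u=0\ \text{ in }\Pi,\qquad
u=0\ \text{ on }\gamma\cup\gamma_+\cup\gamma_-,\qquad
\p_2u=0\ \text{ on }\Gamma,\label{bvp}\\
u(x)=C_\pm\E^{\iu\sqrt{\lambda-1/4}\,|x_1|}\cos\frac{x_2}{2}
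+\Odr\big(\E^{-\RE\sqrt{9/4-\lambda}\,|x_1|}\big),\qquad x_1\to\pm\infty,
\label{rad}
\end{gather}
has a nontrivial solution. Here $C_\pm$ are constants and $\sqrt1=1$. Solutions
are always generalized ones: $u$ belongs to $W_2^1$ on bounded parts of $\Pi$,
vanishes on the Dirichlet part of the boundary, and satisfies
$\int(\nabla u\cdot\nabla\overline v-\lambda u\overline v)\di x=0$ for all $v$ of
the same class with bounded support.

Two limiting problems enter the result. The first one has infinite barriers. Let
$\Dom$ consist of the functions in $W_2^1(\Pi)$ which vanish on $\p\Pi$ outside
the window $\{|x_1|<a,\ x_2=0\}$, and let $\mathcal H_0$ be the self-adjoint
operator associated with the form $h_0(u,v):=(\nabla u,\nabla v)$ on $\Dom$, where
$(\cdot,\cdot)$ is the scalar product of $L_2(\Pi)$. Its spectrum below $1$
consists of finitely many eigenvalues $\lambda_1<\dots<\lambda_N$, $N\geqslant1$,
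all lying in $(\frac14,1)$, see \cite{ESTV}. They are simple, as is also shown by
Lemma~\ref{l:Psi} below. Hence the eigenfunctions $\psi_j$, which we normalize in
$L_2(\Pi)$, are even or odd in $x_1$. Separation of variables defines constants
$\Psi_j$ by
\begin{equation}\label{psi}
\psi_j(x)=\Psi_j\E^{-\sqrt{1-\lambda_j}\,x_1}\sin x_2
+\Odr\big(\E^{-\sqrt{4-\lambda_j}\,x_1}\big),\qquad x_1\to+\infty.
\end{equation}

The second problem describes the far end of a barrier. With
$\gamma_*:=\{x_1<0,\ x_2=0\}$ and $\Gamma_*:=\{x_1>0,\ x_2=0\}$ it reads
\begin{equation}\label{jun}
(\Delta+\lambda_j)u=0\ \text{ in }\Pi,\qquad
u=0\ \text{ on }\gamma\cup\gamma_*,\qquad \p_2u=0\ \text{ on }\Gamma_*.
\end{equation}
We shall see that it has exactly one solution $V_j$ such that, for some constants
$k_j^\pm$,
\begin{equation}\label{V}
\begin{aligned}
V_j&=k_j^+\E^{\iu\sqrt{\lambda_j-1/4}\,x_1}\cos\frac{x_2}{2}
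+\Odr\big(\E^{-\sqrt{9/4-\lambda_j}\,x_1}\big),&&x_1\to+\infty,\\
V_j&=\big(\E^{-\sqrt{1-\lambda_j}\,x_1}+k_j^-\E^{\sqrt{1-\lambda_j}\,x_1}\big)\sin x_2
+\Odr\big(\E^{\sqrt{4-\lambda_j}\,x_1}\big),&&x_1\to-\infty.
\end{aligned}
\end{equation}
In polar coordinates $(r,\theta)$, with $\theta=0$ on $\Gamma_*$, one more
constant $\beta_j$ is defined by
\begin{equation}\label{beta}
V_j(x)=\beta_jr^{1/2}\cos\frac\theta2+\Odr(r^{3/2}),\qquad r\to0.
\end{equation}

\begin{theorem}\label{th}
Each $\lambda_j$ has a fixed complex neighborhood which, for all sufficiently
large $\ell_+$ and $\ell_-$, contains exactly one resonance $\Lambda_j(\ell)$. The
corresponding solution of \eqref{bvp}, \eqref{rad} is unique up to a constant
factor. As $\min\{\ell_+,\ell_-\}\to\infty$,
\begin{equation}\label{main}
\begin{aligned}
\Lambda_j(\ell)=\lambda_j&-k_j^-\pi\sqrt{1-\lambda_j}\,|\Psi_j|^2
\Big(\E^{-2\sqrt{1-\lambda_j}\,\ell_+}+\E^{-2\sqrt{1-\lambda_j}\,\ell_-}\Big)\\
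&+\Odr\Big(\E^{-3\sqrt{1-\lambda_j}\,\ell_+}+\E^{-3\sqrt{1-\lambda_j}\,\ell_-}\Big).
\end{aligned}
\end{equation}
Moreover, $\Psi_j\ne0$, $\beta_j\ne0$, and
\begin{equation}\label{k}
\RE k_j^-=\frac{(\RE\beta_j)^2-(\IM\beta_j)^2}{8(1-\lambda_j)},\qquad
\IM k_j^-=\frac{(\IM\beta_j)^2}{4\sqrt{(\lambda_j-1/4)(1-\lambda_j)}}>0.
\end{equation}
\end{theorem}

\begin{remark}
This is Theorem~2.1 of \cite{BEG}, whose arXiv version we refer to, with two
changes. First, the remainder there carries additional factors $\ell_\pm^2$.
Second, in place of \eqref{k} it is asserted there that
\[
\RE k_j^-=\frac{(\RE\beta_j)^2}{8(1-\lambda_j)}\geqslant0,\qquad
\IM k_j^-=\frac{(\IM\beta_j)^2}{8\sqrt{(\lambda_j-1/4)(1-\lambda_j)}}>0.
\]
Since $\IM\beta_j\neq0$, both of these equalities are false. The inequality
$\RE k_j^-\geqslant0$ holds only for $\lambda_j\leqslant\frac58$, see the end of
Section~\ref{s:as}. The inequality $\IM k_j^->0$, which puts the resonance into
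the lower half-plane, is unaffected.
\end{remark}

\section{Reduction to a scalar equation}\label{s:red}

In this section we eliminate the regions $|x_1|>a$ and arrive at one equation for
$\lambda$. We fix $j$, write $\lambda_0:=\lambda_j$, and drop the index $j$
elsewhere. We put
\[
\kappa:=\sqrt{1-\lambda_0},\qquad p:=\sqrt{\lambda_0-\tfrac14},\qquad
s:=\sin x_2,\qquad c:=\cos\frac{x_2}2,
\]
so that $\kappa^2+p^2=\frac34$. The trace of $u$ on the cross-section $x_1=t$ is
denoted by $u(t)$.

Let $X$ be the space of functions $f=\sum_{n\geqslant1}f_n\sin nx_2$ with
$\|f\|_X^2:=\sum n|f_n|^2<\infty$, and let $Y$ be defined in the same way by the
basis $\cos(n-\frac12)x_2$. These are the spaces of traces on a cross-section of
the $W_2^1$-functions in an adjacent rectangle which vanish on both horizontal
sides, respectively on the upper one. Indeed, the trace is bounded by the
inequality $n|y(0)|^2\leqslant C_b\int_0^b(|y'|^2+n^2|y|^2)\di t$ applied to each
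Fourier coefficient, and the factors $\E^{-nx_1}$ provide a bounded extension. In
particular, $X\subset Y$ continuously. We write $X^*$ for the antidual of $X$,
with the pairing $\langle\cdot,\cdot\rangle$ extending the scalar product of
$L_2(0,\pi)$.

We shall only use cross-sections adjacent to a Dirichlet part of the lower
boundary. On such a cross-section the traces of test functions fill exactly $X$.
Consequently, solutions given on its two sides join into one solution if and only
if their traces coincide and their $x_1$-derivatives coincide in $X^*$.

Define $K=K(\lambda)$ and $M=M(\lambda)$ by
\begin{gather*}
K\sin nx_2=\kappa_n\sin nx_2,\qquad
M\cos(n-\tfrac12)x_2=\mu_n\cos(n-\tfrac12)x_2,\\
\kappa_n:=\sqrt{n^2-\lambda},\qquad \mu_1:=-\iu\sqrt{\lambda-\tfrac14},\qquad
\mu_n:=\sqrt{(n-\tfrac12)^2-\lambda}\quad(n\geqslant2).
\end{gather*}
At $\lambda=\lambda_0$ we have $\kappa_n\geqslant n\kappa$. We let $\lambda$ vary
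in a closed disc $\mathcal U$ centered at $\lambda_0$ and independent of $\ell$.
We take it so small that it contains neither $\frac14$, $1$, nor other points of
the spectrum of $\mathcal H_0$, and that $\RE\kappa_n\geqslant\frac34n\kappa$ and
$|\RE\mu_1|<\RE\mu_2$ hold in it. Then $K$ and $M$ are bounded operators
$X\to X^*$ depending holomorphically on $\lambda$.

Let $\mathcal S$ be the space of solutions of \eqref{jun} which are bounded as
$x_1\to+\infty$ and are $\Odr(\E^{-\kappa x_1})$ as $x_1\to-\infty$. By separation
of variables, $u\in\mathcal S$ has the form
\begin{equation}\label{S}
u=\begin{cases}
A_-\E^{-\kappa x_1}s+\E^{Kx_1}\big(u(0)-A_-s\big),&x_1<0,\\
A_+\E^{-\iu px_1}c+\E^{-Mx_1}\big(u(0)-A_+c\big),&x_1>0,
\end{cases}
\end{equation}
with $K$, $M$ taken at $\lambda_0$. We call the numbers $A_\pm=A_\pm(u)$ the
incoming amplitudes.

\begin{lemma}\label{l:junction}
If $\mathcal U$ is small enough, $K+M:X\to X^*$ is invertible for
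$\lambda\in\mathcal U$, so that $R:=(K+M)^{-1}(K-M)$ is a bounded holomorphic
family of operators in $X$. The map $u\mapsto(A_-,A_+)$ is an isomorphism of
$\mathcal S$ onto $\mathbb C^2$. In particular, $V$ exists and is unique, and
\begin{equation}\label{kR}
\langle KRs,s\rangle=\frac\pi2\,\kappa k^-\qquad\text{at }\lambda=\lambda_0.
\end{equation}
\end{lemma}

\begin{proof}
At $\lambda=\lambda_0$ all the numbers $\RE\mu_n$ are nonnegative, whence
\[
\RE\langle(K+M)f,f\rangle\geqslant\langle Kf,f\rangle\geqslant\frac\pi2\,\kappa\|f\|_X^2.
\]
Thus $K+M$ is invertible at $\lambda_0$ by the Lax--Milgram lemma, and near
$\lambda_0$ by continuity. The matching condition for \eqref{S} at $x_1=0$ is
\[
(K+M)u(0)=2\kappa A_-s-2\iu pA_+c,
\]
and it has a unique solution $u(0)\in X$ for any $A_\pm$. Conditions \eqref{V}
mean that $A_-=1$ and $A_+=0$. In this case $V(0)-s=Rs$, so $k^-$ is the first
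sine coefficient of $Rs$. This is \eqref{kR}.
\end{proof}

We now introduce the operators
\[
E_\pm:=\E^{-(\ell_\pm-a)K},\qquad B_\pm:=E_\pm RE_\pm,\qquad
D_\pm:=-2KB_\pm(\I+B_\pm)^{-1}.
\]
Here $B_\pm$ describes a wave which passes along a barrier, is reflected at its
end, and returns. Uniformly in $\mathcal U$ we have
\[
\|B_\pm\|_{X\to X}=\Odr(\eps),\qquad
\eps:=\E^{-\frac32\kappa\ell_+}+\E^{-\frac32\kappa\ell_-}.
\]
From now on $\ell_\pm$ are large. Then $D_\pm:X\to X^*$ are well defined, and
\[
d_\lambda(w,v):=\sum_\pm\big\langle D_\pm w(\pm a),v(\pm a)\big\rangle
\]
is a bounded form on $\Dom$, holomorphic in $\lambda\in\mathcal U$ and of norm
$\Odr(\eps)$.

\begin{lemma}\label{l:red}
For $\lambda\in\mathcal U$ the space of solutions of \eqref{bvp}, \eqref{rad} is
isomorphic to the space of those $w\in\Dom$ for which
\begin{equation}\label{form}
h_0(w,v)-\lambda(w,v)+d_\lambda(w,v)=0\qquad\text{for all }v\in\Dom.
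\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{rad} at $+\infty$ says precisely that none of the exponentials
$\E^{\mu_nx_1}$ occurs for $x_1>\ell_+$. Hence in the region $x_1>a$ we must have
\[
u=\begin{cases}
\E^{-K(x_1-a)}f+\E^{-K(\ell_+-x_1)}g,&a<x_1<\ell_+,\\
\E^{-M(x_1-\ell_+)}(E_+f+g),&x_1>\ell_+.
\end{cases}
\]
Here $f,g\in X$, because the traces $f+E_+g$ and $E_+f+g$ lie in $X$ and
$\|E_+\|<1$. The matching condition at $\ell_+$ is $K(E_+f-g)=M(E_+f+g)$, that is,
$g=RE_+f$. Therefore
\[
u(a)=(\I+B_+)f,\qquad -\p_1u(a)=K(\I-B_+)f=(K+D_+)u(a).
\]
In particular, every $u(a)\in X$ has exactly one continuation to a solution in
$x_1>a$ obeying \eqref{rad}. The region $x_1<-a$ is symmetric. By Green's formula,
\eqref{bvp}, \eqref{rad} is thus equivalent to the following problem for the
restriction of $u$ to $|x_1|<a$:
\[
\int_{|x_1|<a}(\nabla u\cdot\nabla\overline v-\lambda u\overline v)\di x
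+\sum_\pm\big\langle(K+D_\pm)u(\pm a),v(\pm a)\big\rangle=0,\qquad v\in\Dom.
\]
On the other hand, \eqref{form} forces $w=\E^{-K(|x_1|-a)}w(\pm a)$ for
$\pm x_1>a$. For such $w$ these half-strips contribute
$\langle Kw(\pm a),v(\pm a)\rangle$ to $h_0(w,v)-\lambda(w,v)$. So \eqref{form} is
equivalent to the same problem.
\end{proof}

Let $\Dom_\perp:=\{v\in\Dom:(v,\psi)=0\}$. The quotient $(1+t)/|t-\lambda|$ is
bounded for $\lambda\in\mathcal U$ and $t\neq\lambda_0$ in the spectrum of
$\mathcal H_0$. By the spectral theorem, the form $h_0-\lambda$ therefore defines
an isomorphism of $\Dom_\perp$ onto its antidual, with a uniformly bounded
inverse. For small $\eps$ the same is true of $h_0-\lambda+d_\lambda$. Hence there
is a unique $w_\lambda\in\Dom_\perp$ such that
\[
h_0(w_\lambda,v)-\lambda(w_\lambda,v)+d_\lambda(w_\lambda,v)=-d_\lambda(\psi,v),
\qquad v\in\Dom_\perp.
\]
It is holomorphic in $\lambda$, and $\|w_\lambda\|_{W_2^1(\Pi)}=\Odr(\eps)$.
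Identity \eqref{form} holds for all $v\in\Dom_\perp$ if and only if $w$ is a
multiple of $\psi+w_\lambda$. For a nonzero multiple, the remaining test function
$v=\psi$ gives
\begin{equation}\label{scalar}
\lambda-\lambda_0=F(\lambda),\qquad F(\lambda):=d_\lambda(\psi+w_\lambda,\psi).
\end{equation}
Thus the resonances in $\mathcal U$ are exactly the roots of \eqref{scalar}, and
each of them has a one-dimensional space of solutions.

\section{The resonance asymptotics}\label{s:as}

We first solve equation \eqref{scalar} and then study the constants in the
answer.

\begin{lemma}\label{l:root}
For large $\ell_\pm$ equation \eqref{scalar} has exactly one root $\Lambda$ in
$\mathcal U$, and this root satisfies \eqref{main}.
\end{lemma}

\begin{proof}
The function $F$ is holomorphic and is $\Odr(\eps)$ in $\mathcal U$. By Rouch\'e's
theorem there is exactly one root, and $\Lambda-\lambda_0=\Odr(\eps)$. Cauchy's
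estimate gives $F'=\Odr(\eps)$ in the disc of half the radius, so that
$F(\Lambda)=F(\lambda_0)+\Odr(\eps^2)$. With all operators taken at $\lambda_0$,
we obtain
\begin{align*}
\Lambda-\lambda_0
&=-2\sum_\pm\big\langle KE_\pm RE_\pm\psi(\pm a),\psi(\pm a)\big\rangle+\Odr(\eps^2)\\
&=-2\sum_\pm\big\langle KR\,\psi(\pm\ell_\pm),\psi(\pm\ell_\pm)\big\rangle+\Odr(\eps^2),
\end{align*}
because $E_\pm$ is symmetric, commutes with $K$, and takes $\psi(\pm a)$ to
$\psi(\pm\ell_\pm)$. Since $\kappa_n\geqslant2\kappa$ for $n\geqslant2$, the last
trace equals $\Psi\E^{-\kappa\ell_\pm}s+\Odr(\E^{-2\kappa\ell_\pm})$ in $X$, up to
a sign given by the parity of $\psi$. Now \eqref{kR} yields \eqref{main}.
\end{proof}

Next we look at the point where the boundary condition in \eqref{jun} changes. In
the half-disc $r<1$, separation of variables represents any $u\in\mathcal S$ as
\[
u=\sum_{m\geqslant0}b_mJ_{m+1/2}\big(\sqrt{\lambda_0}\,r\big)\cos(m+\tfrac12)\theta,
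\]
the singular Bessel functions being excluded by $u\in W_2^1$. Hence
\begin{equation}\label{corner}
u=b(u)\,r^{1/2}\cos\frac\theta2+\Odr(r^{3/2}),
\end{equation}
where the derivatives of order $m$ of the remainder are $\Odr(r^{3/2-m})$. The
linear functional $b$ is real on real solutions, and $\beta=b(V)$.

\begin{lemma}\label{l:green}
We have $k^-=\beta^2/(8\kappa^2)$.
\end{lemma}

\begin{proof}
Away from the origin, both $V$ and $V':=\p_1V$ satisfy \eqref{jun} classically.
Hence the integral of $V\p_\nu V'-V'\p_\nu V$ over the boundary of
$\{x\in\Pi:|x_1|<1,\ r>\rho\}$ is zero, $\nu$ being the outer normal. The
horizontal parts contribute nothing. On a vertical side, a transverse mode of $V$
with coefficient $y(x_1)$ contributes $\pm\frac\pi2(yy''-y'^2)$, which vanishes if
$y$ is a single exponential. By \eqref{S}, the only other case is
$y=\E^{-\kappa x_1}+k^-\E^{\kappa x_1}$ on the left side, and its contribution is
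$-2\pi\kappa^2k^-$. On the semicircle, $\p_\nu=-\p_r$ and
$V'=\frac12\beta r^{-1/2}\cos\frac\theta2+\Odr(r^{1/2})$. As $\rho\to0$, the
integral over it therefore tends to
\[
\frac{\beta^2}{2}\int_0^\pi\cos^2\frac\theta2\di\theta=\frac\pi4\beta^2.
\]
Thus $2\pi\kappa^2k^-=\frac\pi4\beta^2$.
\end{proof}

Two more lemmata show that the leading term in \eqref{main} does not degenerate.
The first of them uses none of the preceding results.

\begin{lemma}\label{l:Psi}
For every eigenfunction $\psi$ of $\mathcal H_0$ with an eigenvalue
$\lambda_0\in(\frac14,1)$, the coefficient $\Psi$ in \eqref{psi} is nonzero. In
particular, $\lambda_0$ is simple.
\end{lemma}

\begin{proof}
Let $f(x_1):=\psi(x_1,0)$, a function supported in $[-a,a]$, and let
$y(x_1):=\int_0^\pi\psi\sin x_2\di x_2$. Testing the eigenvalue equation with
functions $\eta(x_1)\sin x_2$ gives $-y''+\kappa^2y=f$, so that
$y=\frac1{2\kappa}\E^{-\kappa|\cdot|}*f$. Taking $x_1>a$ we recover a formula known
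from \cite{BE},
\[
\pi\kappa\Psi=\int_{-a}^a\E^{\kappa t}f(t)\di t.
\]
Suppose that $\Psi=0$. Then $\int_{-\infty}^{x_1}\E^{\kappa t}f(t)\di t=0$ for
$|x_1|>a$, and therefore the $W_2^1(\Pi)$-function
\[
v(x):=\psi(x)-\frac3{4\kappa}\int_{-\infty}^{x_1}\E^{-\kappa(x_1-t)}\psi(t,x_2)\di t
\]
belongs to $\Dom$. Its unitary Fourier transform in $x_1$ is
$\widehat v=m\widehat\psi$, where
\[
m(\xi)=1-\frac3{4\kappa(\kappa+\iu\xi)},\qquad
\RE m(\xi)=\frac{\xi^2-p^2}{\xi^2+\kappa^2}.
\]
Put $z^2:=\xi^2-\lambda_0>-1$. The equation $\p_2^2\widehat\psi=z^2\widehat\psi$
and the condition on $\gamma$ give, for almost every $\xi$,
\[
\widehat\psi=\widehat f(\xi)\,\frac{\sinh z(\pi-x_2)}{\sinh\pi z},\qquad
\int_0^\pi\big(|\p_2\widehat\psi|^2+z^2|\widehat\psi|^2\big)\di x_2
=z\coth(\pi z)\,|\widehat f(\xi)|^2.
\]
By Parseval's identity,
\[
0=\RE\big(h_0(\psi,v)-\lambda_0(\psi,v)\big)
=\int_{\mathbb R}\frac{\xi^2-p^2}{\xi^2+\kappa^2}\,z\coth(\pi z)\,|\widehat f(\xi)|^2\di\xi.
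\]
However, $z\coth\pi z$ has the same sign as $\xi^2-p^2=z^2+\frac14$. Indeed, it is
positive for real $z$, and it equals $\tau\cot\pi\tau$ for $z=\iu\tau$,
$0<\tau<1$. Hence $\widehat f=0$ and $\psi=0$, a contradiction. The linear
functional $\psi\mapsto\Psi$ is thus injective on the eigenspace.
\end{proof}

\begin{lemma}\label{l:beta}
The constant $\beta$ is a nonzero real multiple of $\kappa+\iu p$.
\end{lemma}

\begin{proof}
Let $u\in\mathcal S$ and $b(u)=0$. By \eqref{corner} the second derivatives of $u$
are $\Odr(r^{-1/2})$, so $\p_1u$ belongs to $W_2^1$ near the origin. It solves
\eqref{jun} away from that point, and hence in the generalized sense everywhere,
since test functions vanishing near a point are dense. Differentiating \eqref{S}
we conclude that
\begin{equation}\label{diff}
\p_1u\in\mathcal S,\qquad A_-(\p_1u)=-\kappa A_-(u),\qquad A_+(\p_1u)=-\iu pA_+(u).
\end{equation}

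If $\beta=0$, this applies to $V$. Then both incoming amplitudes of
$\p_1V+\kappa V$ vanish, and $\p_1V=-\kappa V$ by Lemma~\ref{l:junction}. In view
of \eqref{V} we get $V=\E^{-\kappa x_1}\sin x_2$ in the whole strip, which violates
the Neumann condition. So $\beta\neq0$.

The space $\mathcal S$ is two-dimensional and closed under complex conjugation.
It therefore contains a real $W\neq0$ with $b(W)=0$. By \eqref{diff} and
Lemma~\ref{l:junction},
\[
\p_1W+\iu pW=-(\kappa-\iu p)A_-(W)\,V,
\]
since the two sides have the same incoming amplitudes. The left side has imaginary
part $pW\ne0$, so the real number $A_-(W)$ is nonzero. Applying $b$ we find
\[
(\kappa-\iu p)\beta=-\frac{b(\p_1W)}{A_-(W)}\in\mathbb R.\qedhere
\]
\end{proof}

Write $\beta=t(\kappa+\iu p)$ with $t\in\mathbb R\setminus\{0\}$. Then
Lemma~\ref{l:green} gives
\[
\RE k^-=\frac{(\RE\beta)^2-(\IM\beta)^2}{8\kappa^2}
=\frac{t^2(\frac58-\lambda_0)}{4\kappa^2},\qquad
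\IM k^-=\frac{t^2p}{4\kappa}=\frac{(\IM\beta)^2}{4\kappa p}>0.
\]
These are the relations \eqref{k}, and Theorem~\ref{th} is proved.

\end{document}
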